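\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\zo}{\{0,1\}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\GA}{\mathsf{GA}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\DeclareMathOperator*{\Ex}{\mathbb{E}}
\DeclareMathOperator{\osc}{osc}

\title{Short Proofs of Gate and Wire Complexity Bounds\\ for Sigmoid Neural Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Li, Reichman, Williams and Wu recently proved gate and wire lower bounds for sigmoidal networks with polynomial weights. We give short, self-contained proofs of their headline results:
\begin{itemize}
\item An explicit function in $\mathsf P$ needs $n^{3/2}/(\log n)^{3+o(1)}$ gates and $n^{5/2}/(\log n)^{4+o(1)}$ wires in depth three. One argument yields both bounds, and the logarithmic exponents no longer depend on the size of the weights.
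\item Parity needs $\Omega(n^2/\log^2 n)$ wires in depth two, whereas $O(n)$ wires suffice for every symmetric function in depth three.
\end{itemize}
In depth three, the monotonicity of the sigmoid replaces both Littlewood--Offord restriction lemmas and the compression of parameters. In depth two, a geometric series replaces Newman's theorem.
\end{abstract}

\section{Introduction}

A \emph{sigmoidal circuit} is a feedforward network whose gates compute $\sigma(\sum_i w_ix_i+\theta)$, where $\sigma(u)=1/(1+e^{-u})$. The real numbers $w_i$ are the \emph{weights} and $\theta$ is the \emph{bias}. The circuit computes a Boolean function $f$ with \emph{separation} $\delta$ if each of its outputs on $f^{-1}(1)$ exceeds each of its outputs on $f^{-1}(0)$ by more than $\delta$. It is \emph{robust} if its weights, its biases and $1/\delta$ are polynomially bounded.

\paragraph{Circuit Lower Bounds for Neural Networks.}
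Threshold circuits simulate robust sigmoidal circuits with polynomial overhead \cite{MSS94}, but that overhead destroys any fixed polynomial lower bound. Li, Reichman, Williams and Wu \cite{LRWW26} therefore analyzed sigmoid gates directly. The three results listed in their abstract make up two theorems: a depth-three lower bound extending that of Kane and Williams \cite{KW16} (their Theorem~1.4), and nearly tight wire bounds for parity (their Theorem~1.1). The first has much the longer proof and is our main subject. We prove both in full. The other results of \cite{LRWW26} are not treated here.

\subsection{Our Results}

\paragraph{Explicit Lower Bounds for Depth Three.}
The hard function is the generalized Andreev function $\GA$ of \cite{KW16}, with the parameters used in \cite{LRWW26}.

\begin{theorem}[see Theorem~\ref{thm:main} and Corollary~\ref{cor:main}]\label{thm:intro3}
There is a polynomial-time function $\GA:\zo^{2n}\to\zo$ such that, for every fixed $\gamma>0$ and all large $n$, robust depth-three sigmoidal circuits for $\GA$ have at least $n^{3/2}/(\log n)^{3+\gamma}$ gates and at least $n^{5/2}/(\log n)^{4+\gamma}$ wires.
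\end{theorem}

As in \cite{LRWW26}, the bottom layer may have arbitrary weights, and the bounds hold for that layer alone when the middle layer has polynomial size. For weights up to $n^a$, the proof in \cite{LRWW26} gives denominators $(\log n)^{12a}$ and $(\log n)^{14a}$, so Theorem~\ref{thm:intro3} is slightly stronger.

\paragraph{Wire Complexity of Parity.}
Here the simplification is in the lower bound. The upper bounds come from the construction of \cite{LRWW26}, which we include for completeness.

\begin{theorem}[see Proposition~\ref{prop:upper} and Theorem~\ref{thm:parity}]\label{thm:intro2}
Robust sigmoidal circuits can compute any symmetric function with $O(n)$ wires in depth three, and with $O(n^2)$ wires in depth two. For parity in depth two they need $\Omega(n^2/\log^2n)$ wires.
\end{theorem}

\section{Intuition}

\subsection{Lower Bounds from Random Restriction}

The function $\GA(x,y)$ encodes $x\in\zo^n$ by an error-correcting code and outputs the bit addressed by the parities of $m$ blocks of $y$. If we leave one variable free in each block, the $2^n$ choices of $x$ give nearly orthogonal functions on the resulting subcube. For each $x$, some gate feeding the output correlates with this function. We show that if the bottom layer is small, then for half of all $x$ that gate has an approximate description of $o(n)$ bits. Near-orthogonality allows one description to serve only polynomially many $x$, which is a contradiction.

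This outline is due to \cite{KW16}. From \cite{LRWW26} we keep the idea that most bottom gates become close to Taylor polynomials, which can be added into a single polynomial. The rest of that proof is replaced as follows.

\paragraph{Restricting a Gate.}
The argument in \cite{LRWW26} slices a gate into many threshold functions and applies to each a lemma of \cite{KW16}, which rests on the Littlewood--Offord lemma. We use instead that a gate attains its maximum and minimum at two opposite corners of the subcube. Each corner is almost uniformly distributed, so the maximum and the minimum have almost the same expectation. This takes one application of Cauchy--Schwarz.

\paragraph{Counting Wires.}
The wire bound in \cite{LRWW26} needs a second restriction lemma and a second pass through the proof. But a gate of fan-in at most $n/m$ keeps so few free inputs that it becomes \emph{exactly} a low-degree polynomial. Our gate bound therefore counts only gates of larger fan-in, and the wire bound follows by multiplying by $n/m$.

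\paragraph{Describing the Surviving Gates.}
To handle unbounded weights, \cite{LRWW26} compresses parameters using vertices of polyhedra, and then enumerates a class of augmented circuits. We fix the subcube \emph{before} choosing $x$. Then $x$ changes only the bias of a bottom gate. The gate's rounded truth table is monotone in the bias, so it takes few values, whatever the weights are.

\paragraph{Removing the Output Gate.}
We work with inner products of real-valued functions. The output gate is then removed by averaging, with no discretization and no conversion to Boolean correlation.

\subsection{Wire Complexity for Symmetric Functions}

The depth-two bound needs a rational approximation of $\sigma$ of degree $O(\log^2n)$. In \cite{LRWW26}, following \cite{SRK94}, a Taylor approximation is glued to a constant by an approximate sign function derived from Newman's theorem \cite{New64}. We truncate the partial fraction expansion of $\sigma$ instead. All its terms have the same sign, so no case analysis is needed.

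\subsection{Related Work}

\paragraph{Threshold Circuits.}
We know of no proof of Theorem~\ref{thm:intro3} other than that of \cite{LRWW26}. The hard function goes back to Andreev \cite{And87}, and the use of a code in it to Komargodski and Raz \cite{KR13}; the code is the powering construction of \cite{AGHP92}. Our averaging step is the discriminator argument of \cite{HMP93}. Lemma~\ref{lem:code} is the usual Johnson-type bound, as in \cite{KW16}. Counting the subfunctions obtained as $x$ varies is in the spirit of Nechiporuk \cite{Nec66}.

\paragraph{Monotone Functions.}
Lemma~\ref{lem:osc} extends, from random edges to random subcubes, the textbook proof that monotone functions have total influence at most $\sqrt n$ (see \cite{OD14}). The persistence lemma of Khot, Minzer and Safra \cite{KMS18} is a related estimate. Applied to a step function, Lemma~\ref{lem:osc} gives the $O(m/\sqrt n)$ restriction bound of \cite{KW16}.

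\paragraph{Rational Approximation.}
Treating gates of small fan-in as polynomials, and the remaining gates as rational functions, is the method of Paturi and Saks \cite{PS94}. The last step of Theorem~\ref{thm:parity} is the degree bound of Minsky and Papert \cite{MP69}. The dyadic grouping of poles in Lemma~\ref{lem:rational} comes from the work of Lin, Lu, Car and E \cite{LLCE09} on the Fermi--Dirac function.

\section{Preliminaries}

\textbf{Notation.} We write $\log$ for the base-two logarithm and $|y|$ for Hamming weight. A \emph{bottom gate} reads only input variables. Wires may skip layers, and every gate other than the output has an outgoing wire.

\paragraph{Margin.}
Suppose a circuit computes a non-constant $f$ with separation $\delta$, and let $T$ be the weighted sum of the inputs to its output gate. Since $\sigma$ is increasing and $\frac14$-Lipschitz, $\min_{f=1}T-\max_{f=0}T\ge4\delta$. Let $c$ be the midpoint of these two values. Then
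\begin{equation}\label{eq:margin}
(2f-1)(T-c)\ge2\delta\quad\text{on every input},\qquad\text{and}\qquad |c|\le\max|T|.
\end{equation}

\paragraph{Polynomials.}
Every $p:\zo^m\to\R$ is a unique multilinear polynomial. The coefficient of $\prod_{i\in S}z_i$ is $\sum_{S'\subseteq S}(-1)^{|S\setminus S'|}p(1_{S'})$, so it has absolute value at most $2^m\max|p|$. A function of only $k$ of the variables has degree at most $k$.

\paragraph{Quoted Facts.}
We use three standard facts without proof. The first is Cauchy's estimate: if a function is holomorphic on a closed disc of radius one and has modulus at most one there, then its Taylor coefficients at the center have modulus at most one \cite{Ahl78}. The second is the partial fraction expansion of $\tanh$ (see \cite[Appendix~A]{LLCE09}), in the form
\begin{equation}\label{eq:pf}
\sigma(u)-\frac12=\frac12\tanh\frac u2=\sum_{\ell\ge1\text{ odd}}\frac{2u}{u^2+\pi^2\ell^2}\qquad(u\in\R).
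\end{equation}
The third is that an irreducible polynomial of degree $\ell$ over $\mathbb F_2$ can be found in deterministic time $\ell^{O(1)}$ \cite{Sho90}. It is needed only to compute $\GA$.

\section{Wire Complexity for Sigmoidal Circuits}

This section proves Theorem~\ref{thm:intro2}. Section~\ref{sec:three} does not depend on it.

\subsection{Upper Bounds for Symmetric Functions}

\begin{proposition}[\cite{LRWW26}]\label{prop:upper}
Every symmetric $f:\zo^n\to\zo$ has a depth-three circuit with at most $3n$ wires and a depth-two circuit with at most $n^2+n$ wires. Both have constant separation, and weights and biases of size $O(n\log n)$.
\end{proposition}

\begin{proof}
Write $f(x)=\psi(|x|)$. Take $U=\sigma(|x|/n)$ for depth three and $U=|x|/n$ for depth two. Let $u_j$ be the value of $U$ when $|x|=j$. Since $\sigma'\ge1/6$ on $[0,1]$, in both cases $u_j-u_{j-1}\ge1/(6n)$. For $1\le j\le n$, the gate
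\[
V_j=\sigma\Bigl(12n\ln(4n)\cdot\bigl(U-\tfrac12(u_{j-1}+u_j)\bigr)\Bigr)
\]
is therefore within $1/(4n)$ of the indicator of $|x|\ge j$. By telescoping,
$S=\psi(0)-\frac12+\sum_j(\psi(j)-\psi(j-1))V_j$
is within $\frac14$ of $f-\frac12$. Output $\sigma(S)$. Each $V_j$ has fan-in $1$ in the first case and $n$ in the second.
\end{proof}

\subsection{The Lower Bound for Depth Two}

\begin{lemma}\label{lem:rational}
For every integer $J\ge1$ there are polynomials $P,R$ of degree at most $6J^2$ such that $R(u)>0$ and $|\sigma(u)-P(u)/R(u)|\le(1+|u|)2^{-J}$ for all $u\in\R$.
\end{lemma}

\begin{proof}
Drop the terms of \eqref{eq:pf} with $\ell>2^J$, at a cost of at most $|u|2^{-J}$. Each remaining $\ell$ satisfies $2^{j-1}\le\ell<2^j$ for one $j\in\{1,\dots,J\}$. With $q_j=u^2+\pi^24^j$, its term is
\[
\frac{2u}{u^2+\pi^2\ell^2}=\frac{2u}{q_j}\sum_{i\ge0}\rho^i,\qquad\text{where }\rho=\frac{\pi^2(4^j-\ell^2)}{q_j}\in\Bigl[0,\frac34\Bigr].
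\]
Keeping only $i<3J$ changes this term by a fraction $\rho^{3J}\le2^{-J}$ of itself. The terms of \eqref{eq:pf} have a common sign and their sum has absolute value at most $\frac12$, so the total change is at most $2^{-J}$. What remains, together with the constant $\frac12$, has common denominator $R=\prod_{j\le J}q_j^{3J}$ and a numerator of degree at most $\deg R=6J^2$.
\end{proof}

\begin{theorem}\label{thm:parity}
Let $N\ge n\ge2$. Suppose a depth-two circuit with at most $N$ gates, and with weights and biases in $[-N,N]$, computes parity on $n$ bits with separation $1/N$. Then it has $\Omega(n/\log^2N)$ bottom gates of fan-in greater than $n/2$.
\end{theorem}

\begin{proof}
Let these gates be $\sigma(A_1),\dots,\sigma(A_s)$, where the $A_i$ are affine and $|A_i|\le2N^2$ on $\zo^n$. Every other input to the output gate has degree at most $n/2$. So in \eqref{eq:margin} we have $T-c=p+\sum_iv_i\sigma(A_i)$, with $\deg p\le n/2$ and $|v_i|\le N$.

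Replace each $\sigma(A_i)$ by $P(A_i)/R(A_i)$, using $J=\lceil6\log N\rceil$. The sum changes by at most $3N^42^{-J}<2/N$, so it keeps its sign. Multiplying by $\prod_iR(A_i)>0$ gives a polynomial of degree at most $n/2+6J^2s$ that is positive for odd $|x|$ and negative for even $|x|$. This polynomial is not orthogonal to $(-1)^{|x|}$, while every monomial of degree less than $n$ is. Hence $s\ge n/(12J^2)$.
\end{proof}

A robust circuit with at most $n^2$ wires satisfies the hypothesis with $N=n^{O(1)}$, and so has $\Omega(n^2/\log^2n)$ wires. This completes the proof of Theorem~\ref{thm:intro2}.

\section{Lower Bounds via Random Restriction}\label{sec:three}

Fix $\gamma>0$, let $n$ be large, and set
\[
m=16\lceil\log n\log\log n\rceil,\qquad b=\lfloor n/m\rfloor,\qquad t=(\log n)^{\gamma/2},\qquad k=\Bigl\lceil\frac{\log n}{\sqrt{\log\log n}}\Bigr\rceil .
\]
Put $\eps=t^{-k}+e^{1-m}$ and $D=\sum_{i\le k}\binom mi\le(em/k)^k$. Taking logarithms shows that
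\begin{equation}\label{eq:params}
\eps,\quad 2^{-m/2},\quad 1/k!\quad\text{are all }n^{-\omega(1)},\qquad\text{and}\qquad D=n^{o(1)}.
\end{equation}

\subsection{Random Restriction Lemmas for Sigmoid Functions}

Let $y=(y_1,\dots,y_m)$ consist of $m$ blocks of $b$ bits. A \emph{random subcube} $Q$ leaves one uniformly chosen variable free in each block and gives the other variables uniform values, all independently. We identify $Q$ with $\zo^m$ through its free variables, and write $\osc_Qh=\max_Qh-\min_Qh$.

\begin{lemma}\label{lem:osc}
If $A(y)$ is affine and $\phi:\R\to[-1,1]$ is non-decreasing, then $\Ex_Q[\osc_Q\phi(A)]\le3\sqrt{m/b}$.
\end{lemma}

\begin{proof}
Complementing a variable preserves the distribution of $Q$, so assume that all weights of $A$ are non-negative. Let $h=\phi(A)$. Then $\osc_Qh=h(y^+)-h(y^-)$, where $y^+$ sets all free variables to $1$ and $y^-$ sets them to $0$. We have
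\[
\Pr[y^+=y]=\prod_{j=1}^m\frac{|y_j|}{b}\,2^{-(b-1)}=2^{-mb}\mu(y),\qquad\text{where }\mu(y)=\prod_{j=1}^m\frac{2|y_j|}{b}.
\]
For uniform $y$, the factors of $\mu$ are independent, with mean $1$ and variance $1/b$. By Cauchy--Schwarz and $m\le b$,
\[
\bigl|\Ex h(y^+)-\Ex h(y)\bigr|=\bigl|\Ex[(\mu(y)-1)h(y)]\bigr|\le\sqrt{(1+1/b)^m-1}\le\sqrt{2m/b}.
\]
The same bound holds for $y^-$, counting zeros in place of ones. Add the two bounds.
\end{proof}

Call a function \emph{tame on $Q$} if some polynomial of degree at most $k$ in the free variables is within $\eps$ of it everywhere on $Q$. Otherwise call it \emph{wild on $Q$}.

\begin{lemma}\label{lem:gate}
For every affine $A(y)$, the probability that $\sigma(A)$ is wild on $Q$ is at most $3tm\sqrt{m/b}$. If $A$ depends on at most $b$ variables, it is at most $1/k!$.
\end{lemma}

\begin{proof}
Let $\phi(u)$ be $u/m$ truncated to $[-1,1]$. By Lemma~\ref{lem:osc} and Markov's inequality, $\osc_Q\phi(A)\le1/(tm)$ except with probability $3tm\sqrt{m/b}$. We check that $\sigma(A)$ is then tame.
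\begin{itemize}
\item If $A\ge m$ somewhere on $Q$, then $A\ge m-1$ everywhere on $Q$, so $\sigma(A)$ is within $e^{1-m}$ of the constant $1$. The case in which $A\le-m$ somewhere is symmetric.
\item Otherwise $\phi(A)=A/m$ on $Q$, so $A$ stays within $1/t$ of some $u_0\in\R$. On the complex disc $|\zeta-u_0|\le1$ we have $\operatorname{Re}e^{-\zeta}>0$, so $\sigma$ is holomorphic there and $|\sigma|\le1$. By Cauchy's estimate, the degree-$k$ Taylor polynomial of $\sigma$ at $u_0$, evaluated at $A$, is within $\sum_{i>k}t^{-i}\le t^{-k}$ of $\sigma(A)$.
\end{itemize}
For the second claim, $\sigma(A)$ can be wild only if at least $k+1$ of its variables are free. This has probability at most $\binom b{k+1}b^{-(k+1)}\le1/k!$.
\end{proof}

\subsection{Lower Bounds for Generalized Andreev's Function}

Let $x\in\zo^n$. Read the $m$ block parities of $y$ as a pair $(\alpha,\beta)$ of elements of $\mathbb F_{2^{m/2}}$, and define
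\[
\GA(x,y)=\Bigl(\sum_{i=1}^nx_i\alpha^{i-1}\Bigr)\cdot\beta\pmod 2,
\]
where the dot is the inner product of binary representations. This function is non-constant and computable in polynomial time. To make the input length $2n$, we add $n-mb$ dummy variables, which we fix to $0$ in any circuit.

Write $\chi_x(y)=2\GA(x,y)-1$. For a subcube $Q$ as above, let $\langle g,h\rangle=\Ex_{y\in Q}[g(y)h(y)]$.

\begin{lemma}\label{lem:code}
Fix $Q$, a function $h:Q\to[-1,1]$, and $\eta>0$ with $\eta^2\ge2n2^{-m/2}$. At most $2/\eta^2$ strings $x$ satisfy $|\langle h,\chi_x\rangle|\ge\eta$.
\end{lemma}

\begin{proof}
For uniform $y\in Q$, the pair $(\alpha,\beta)$ is uniform. Averaging over $\beta$ gives, for $x\ne x'$,
\[
\langle\chi_x,\chi_{x'}\rangle=\Pr_\alpha\Bigl[\sum_i(x_i-x_i')\alpha^{i-1}=0\Bigr]\in[0,\,n2^{-m/2}]\subseteq[0,\eta^2/2].
\]
Suppose $K$ strings satisfy the inequality. Let $S$ be the sum of their functions $\pm\chi_x$, with signs chosen so that $\langle h,S\rangle\ge K\eta$. Then $K^2\eta^2\le\langle S,S\rangle\le K+K^2\eta^2/2$, so $K\le2/\eta^2$.
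\end{proof}

\begin{theorem}\label{thm:main}
Fix $a\ge1$ and $\gamma>0$, let $n$ be sufficiently large, and put $N=n^a$. Let $C$ be a depth-three sigmoidal circuit with at most $N$ gates and input variables in total. Suppose its middle and output gates have weights in $[-N,N]$; the bottom weights and all biases are arbitrary. If $C$ computes $\GA$ with separation $1/N$, then at least $n^{3/2}/(\log n)^{3+\gamma}$ of its bottom gates have fan-in greater than $n/m$.
\end{theorem}

\begin{proof}
Let $s$ be the number of such gates. Let $\cG$ consist of the bottom gates and the input variables. Let $\cH$ consist of the inputs to the output gate and the constant $1$. Both sets have at most $N$ members, and every $h\in\cH$ can be written as
\begin{equation}\label{eq:h}
h=\phi_h\Bigl(\sum_{g\in\cG}w_{h,g}\,g\Bigr),\qquad|w_{h,g}|\le N,\qquad\phi_h:\R\to[0,1]\text{ is $1$-Lipschitz}.
\end{equation}
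Indeed, $\phi_h$ is a shifted sigmoid for a middle gate, truncation to $[0,1]$ for $h\in\cG$, and constant for $h=1$.

\paragraph{Fixing the subcube.}
Let $B_x$ be the set of $g\in\cG$ for which $g(x,\cdot)$ is wild on $Q$. It contains no input variable. Put $r=\lceil6stm\sqrt{m/b}\,\rceil+1$. By Lemma~\ref{lem:gate} and \eqref{eq:params}, for every $x$,
\[
\Ex_Q|B_x|\le3stm\sqrt{m/b}+N/k!\le r/2.
\]
Hence we can fix one $Q$ with $\Ex_x|B_x|\le r/2$. By Markov's inequality, the set $X=\{x:|B_x|\le r\}$ has at least $2^{n-1}$ elements.

\paragraph{Removing the output gate.}
Averaging \eqref{eq:margin} over $Q$ gives $\langle T(x,\cdot)-c,\chi_x\rangle\ge2/N$. Since $|c|\le N^2$, the function $T-c$ is a linear combination of members of $\cH$ whose coefficients have total absolute value at most $2N^2$. So for each $x$ we can choose $h_x\in\cH$ with
\begin{equation}\label{eq:disc}
|\langle h_x(x,\cdot),\chi_x\rangle|\ge N^{-3}.
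\end{equation}

\paragraph{Counting signatures.}
Let $x\in X$. For $g\notin B_x$, choose a polynomial $p_{g,x}$ of degree at most $k$ within $\eps$ of $g(x,\cdot)$ on $Q$. Let $p_x=\sum_{g\notin B_x}w_{h_x,g}\,p_{g,x}$, in multilinear form. The \emph{signature} of $x$ consists of:
\begin{enumerate}
\item the element $h_x$ of $\cH$;
\item the set $B_x$ and, for each $g\in B_x$, the table $(\lfloor2^mg(x,y)\rfloor)_{y\in Q}$;
\item the $D$ coefficients of $p_x$, each rounded down to a multiple of $4^{-m}$.
\end{enumerate}
For a fixed bottom gate $g$, the string $x$ affects the table only through the bias. As the bias increases, the $2^m$ entries never decrease and stay in $\{0,\dots,2^m\}$. So $g$ has at most $4^m+1$ possible tables, and item~2 is a set of at most $r$ pairs from a fixed list of length at most $N(4^m+1)$. For item~3, we have $|p_x|\le2N^2$ on $Q$, so each coefficient has absolute value at most $2^{m+1}N^2$. Since $N\le2^m$, there are at most $2^{O(m(r+D))}$ signatures.

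\paragraph{Few strings share a signature.}
Let $x,x'\in X$ have the same signature, and put $h=h_x=h_{x'}$. Compare the sum in \eqref{eq:h} at $(x,y)$ and $(x',y)$, for $y\in Q$. The wild parts differ by at most $N^22^{-m}$. The tame parts are within $N^2\eps$ of $p_x(y)$ and $p_{x'}(y)$ respectively, and these two values differ by at most $D4^{-m}\le2^{-m}$. By \eqref{eq:params},
\[
|h(x,y)-h(x',y)|\le(N^2+1)2^{-m}+2N^2\eps\le N^{-3}/2.
\]
By \eqref{eq:disc}, the single function $h(x,\cdot)$ therefore satisfies $|\langle h(x,\cdot),\chi_{x'}\rangle|\ge N^{-3}/2$ for every $x'$ with this signature. Lemma~\ref{lem:code} applies by \eqref{eq:params}, and shows that there are at most $8N^6$ such strings. Thus
\[
2^{n-1}\le|X|\le8N^6\cdot2^{O(m(r+D))}.
\]
Since $mD=n^{o(1)}$, this forces $r=\Omega(n/m)$. As $r=O(stm^2/\sqrt n+1)$, we get $s=\Omega(n^{3/2}/(tm^3))$. Finally, $tm^3=o((\log n)^{3+\gamma})$.
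\end{proof}

\begin{corollary}\label{cor:main}
Fix $a\ge1$ and $\gamma>0$, and let $n$ be sufficiently large. Suppose a depth-three sigmoidal circuit computes $\GA$ with separation $n^{-a}$, has at most $n^a$ middle gates, and has middle and output weights in $[-n^a,n^a]$. Then its bottom layer has at least $n^{3/2}/(\log n)^{3+\gamma}$ gates and total fan-in at least $n^{5/2}/(\log n)^{4+\gamma}$.
\end{corollary}

\begin{proof}
Absorb gates of fan-in zero into the biases above them. If more than $n^{5/2}$ bottom gates remain, both bounds hold. Otherwise apply Theorem~\ref{thm:main} with $a+3$ and $\gamma/2$ in place of $a$ and $\gamma$. Each gate it provides has more than $n/m$ wires, and $m\le(\log n)^{1+\gamma/2}$.
\end{proof}

With $\gamma=1$, this gives both depth-three theorems of \cite[Section~5.2]{LRWW26}, with their constant $c_0$ equal to $5$. It also gives Theorem~\ref{thm:intro3}: a robust circuit with more than $n^3$ middle gates already has more than $n^3$ gates and wires, and any other robust circuit satisfies the hypothesis for some constant $a$.

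\end{document}
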